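# Sharp Erdős–Ko–Rado and Hilton–Milner thresholds in the partition lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czabarka conjectured that if $N\ge 2k+1$, then a family of partitions of $[N]$ into $N-k$ blocks, any two of which join a common pair of points, has at most $S(N-1,N-k)$ members. Cao, Liao and Zhang proved this for $N\ge 8k$. We prove the conjecture, with uniqueness of the extremal families, for all but finitely many pairs $(N,k)$. For every fixed $t$ and all large $k$, we show that $N\ge 2k-t+2$ is the exact range of the $t$-intersecting analogue, and we determine the largest nontrivial $t$-intersecting families throughout this range. We also find the largest intersecting families beyond the conjectured range, whenever $N-k\ge\varepsilon N$ and $N$ is large. A separate argument proves the conjecture for every $k$ when $N\ge4k$.

## 1. Introduction

We identify a partition of $[N]$ with its set of *edges*, the pairs of points that lie in a common block. Refinement is then inclusion, and the common refinement of $P$ and $Q$ is $P\cap Q$. The *rank* $\operatorname{rk}P$ is $N$ minus the number of blocks. Let $\Pi=\Pi_{N,k}$ be the set of partitions of rank $k$. Throughout,
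$$b=N-k$$
is their number of blocks, so $|\Pi|$ is the Stirling number $S(N,b)$.

A family $\mathcal A$ of partitions is *$t$-intersecting* if $\operatorname{rk}(P\cap Q)\ge t$ for all $P,Q\in\mathcal A$, including $P=Q$. For $t=1$ we say *intersecting*. Write $\mathcal A[R]=\{P\in\mathcal A:P\supseteq R\}$. A *$t$-star* is a family $\Pi[T]$ with $\operatorname{rk}T=t$. It has $S(N-t,b)$ members. A $t$-intersecting family in $\Pi$ is *nontrivial* if it lies in no $t$-star.

**Conjecture** (Czabarka; see Erdős and Székely [4]). If $N\ge2k+1$, every intersecting $\mathcal A\subseteq\Pi$ satisfies $|\mathcal A|\le S(N-1,b)$.

### Previous results

Meagher, Shirazi and Stevens [9] and Kupavskii [7] proved results of this type for partitions with prescribed block sizes and sufficiently many blocks. The best results on $\Pi$ that we know of are those of Cao, Liao and Zhang [2], whose parameter $n$ is our $N-1$.

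- They proved the conjecture for $N\ge8k$.
- They showed that $t$-stars are the only largest $t$-intersecting families when $b\ge 2(t+2)^{2t}(2t)!\left(\binom{k+1}2+1\right)$.
- For $t=1$, they determined the largest nontrivial families when $b$ exceeds an explicit bound of order $k^6$.

They observed that their method cannot go below $N=3k$. They asked for the exact thresholds in the last two results, and in particular whether the last one is linear in $k$.

### New results

**Theorem 1.** For every $t\ge1$ there is $N_0(t)$ with the following property. If $N\ge N_0(t)$, $k>t$ and $N\ge2k-t+2$, then every $t$-intersecting $\mathcal A\subseteq\Pi$ satisfies
$$|\mathcal A|\le S(N-t,b),$$
with equality only for $t$-stars.

For $t=1$ this is Czabarka's conjecture for all $N\ge N_0(1)$. The next theorem has no largeness assumption.

**Theorem 2.** If $k\ge2$ and $N\ge4k$, then every intersecting $\mathcal A\subseteq\Pi$ satisfies $|\mathcal A|\le S(N-1,b)$, with equality only for $1$-stars.

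To describe the extremal nontrivial families, take disjoint sets $D,Y\subseteq[N]$ with $|D|=t+1$ and $|Y|=k-t+1$. For $\emptyset\ne I\subsetneq D$, let $P_I\in\Pi$ have blocks $Y\cup I$ and $D\setminus I$, all other points being singletons. Let $\mathcal H(D,Y)$ consist of all the $P_I$, together with all $Q\in\Pi$ such that $D$ lies in one block of $Q$ and some point of $Y$ shares a block with another point of $D\cup Y$.

Let $S_h(M,b)$ be the number of partitions of an $M$-set into $b$ blocks in which $h$ given points lie in distinct blocks.

**Theorem 3.** For every $t\ge1$ there is $k_0(t)$ with the following property. If $k\ge k_0(t)$ and $N\ge2k-t+2$, then every nontrivial $t$-intersecting $\mathcal A\subseteq\Pi$ satisfies
$$|\mathcal A|\le S(N-t,b)-S_{k-t+2}(N-t,b)+2^{t+1}-2,$$
with equality exactly for the families $\mathcal H(D,Y)$.

For $t=1$ this family is the one found in [2].

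The range in Theorems 1 and 3 is best possible. Suppose $N=2k-t+1$. A partition with a block of size $k+1$ meets every member of $\Pi$ in rank at least $k+1-b=t$, so all such partitions can be added to a $t$-star. At least $\binom{N-1}{k+1}$ of them lie outside the star, and this exceeds $2^{t+1}$ for large $k$. In the notation of [2], we therefore have
$$n_0(k,t)=2k-t+1\qquad\text{and}\qquad n_0^{\mathrm{HM}}(k)=2k$$
for fixed $t$ and all large $k$.

Our last theorem shows that, for $t=1$, oversized blocks remain the only obstruction far beyond the conjectured range.

**Theorem 4.** Fix $t\ge1$ and $0<\varepsilon<1$. Let $N$ be sufficiently large, $k>t$ and $b\ge\varepsilon N$.

(a) Every $t$-intersecting family of maximum size in $\Pi$ contains a $t$-star.

(b) For $t=1$, the families of maximum size are exactly
$$\{P\in\Pi:\ xy\in P,\text{ or }P\text{ has a block of size greater than }b\},\qquad x\neq y.$$

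We do not settle every case of the conjecture. The finitely many pairs with $2k+1\le N<\min\{4k,N_0(1)\}$ are not covered. The value of $N_0(1)$ given by our proof is effective but very large.

### Methods and credit

Section 3 follows the spread approximation scheme of Kupavskii and Zakharov [8], applied to edge sets of partitions as in [7]. Spreadness is measured by rank, as in [2, 6]. We replace the deterministic peeling of [2] by a probabilistic lemma that tolerates blocks of logarithmic size. Its proof uses the fragmentation method of [1, 5], in the second-moment form of [10], with a bounded number of rounds (compare [11]).

Section 4 strengthens the switching argument of [2]. We move a point into an arbitrary block instead of a singleton block, which removes the barrier at $N=3k$. Section 5 contains an exact comparison based on chromatic polynomials. Section 6 proves Theorem 2.

## 2. Basic counts

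The rank of a graph is its number of vertices minus its number of components. A graph of rank $r$ has at most $\binom{r+1}2$ edges, with equality only for $K_{r+1}$ together with isolated vertices. For a partition $R$ and an edge set $G$, let $R\vee G$ be the partition into the components of $R\cup G$. Let $\omega(P)$ be the number of edges of $P$, and let $s(P)$ be its largest block size.

Put $E_j=S(N-j,b)$ for $0\le j\le k$, and $E_j=0$ for $j>k$. Then $|\Pi[R]|=E_j$ whenever $\operatorname{rk}R=j$. For $0\le j<k$,
$$N^{-2}\le\frac{E_{j+1}}{E_j}\le\min\left\{\frac1b,\ \frac{2(k-j)}{(N-j)b}\right\}.\tag{1}$$
To see this, consider the partitions of $N-j$ points into $b$ blocks. Each has an edge, which gives the lower bound. A given point is a nonsingleton in exactly $bE_{j+1}$ of them, and each has at most $2(k-j)$ nonsingleton points. This gives both upper bounds, which also appear in [2].

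If $b\ge\varepsilon N$, then (1) gives
$$|\{P\in\Pi:s(P)\ge s\}|\le\binom NsE_{s-1}\le\frac{N\varepsilon^{-s}}{s!}E_0.\tag{2}$$

In Sections 3–5, $t$ and $\varepsilon$ are fixed, $k>t$, $b\ge\varepsilon N$, and $N$ is sufficiently large in terms of the fixed parameters. Lemma 8 and formulas (4)–(6) need neither the largeness of $N$ nor the bound $b\ge\varepsilon N$.

## 3. Large families are close to stars

Let $X$ be a nonempty set with $|X|<N^2$, and let $1\le a\le\frac1{32}\log_2N$. Call a measure $\nu$ on the subsets of $X$ *diffuse* if its total mass is at most $1$ and
$$\nu\{A:|A\cap F|>(j-1)a\}\le\binom{|F|}jN^{-j/2}$$
for all $F\subseteq X$ and all integers $j\ge1$. This property is preserved when mass is discarded, and when mass is moved from a set to one of its subsets.

**Lemma 5.** If $\nu$ is diffuse and has total mass at least $1/2$, then a uniformly random subset of $X$ contains a member of $\operatorname{supp}\nu$ with probability $1-o(1)$. The error term depends only on $N$.

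*Proof.* We first describe one round. Let $\nu$ be any diffuse measure supported on sets of size at most $m$, where $m>0$ is real. Let $W$ contain each element of $X$ independently with probability $1/16$, and let $\mu$ be the law of $W$.

For $A\in\operatorname{supp}\nu$ and $V\supseteq A$, call $(A,V)$ *bad* if every $A'\in\operatorname{supp}\nu$ with $A'\subseteq V$ satisfies $|A\cap A'|>mN^{-1/4}$. Put
$$Z(V)=\sum_{A:\ (A,V)\text{ bad}}\nu(A)16^{|A|}.$$
For $V\supseteq A$ we have $\Pr(A\cup W=V)=16^{|A|}\mu(V)$. So the expected $\nu$-mass of the sets $A$ for which $(A,A\cup W)$ is bad equals $\mathbb E_\mu Z$.

If $(A,V)$ and $(A',V)$ are both bad, then $A\cup A'\subseteq V$ and $|A\cap A'|>mN^{-1/4}$. Hence
$$(\mathbb E_\mu Z)^2\le\mathbb E_\mu Z^2\le\sum_{|A\cap A'|>mN^{-1/4}}\nu(A)\nu(A')16^{|A\cap A'|}.$$
Fix $A$ and group the sets $A'$ according to $j=\lceil|A\cap A'|/a\rceil\ge1$. Only values $j>mN^{-1/4}/a$ occur, and for these
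$$\binom{|A|}j\le(em/j)^j\le(eaN^{1/4})^j,\qquad 16^{|A\cap A'|}\le16^{aj}\le N^{j/8}.$$
Diffuseness with $F=A$ now gives
$$(\mathbb E_\mu Z)^2\le\sum_{j\ge1}(eaN^{-1/8})^j=o(1).$$

Given $W$, discard the mass of every $A$ for which $(A,A\cup W)$ is bad. For every other $A$, choose $A'\in\operatorname{supp}\nu$ with $A'\subseteq A\cup W$ and $|A\cap A'|\le mN^{-1/4}$, and move the mass of $A$ to $A'\setminus W\subseteq A\cap A'$. The new measure is diffuse and is supported on sets of size at most $mN^{-1/4}$. The union of $W$ with any set in the new support contains a set in the old support. The expected loss of mass is $o(1)$.

Now start with $m=|X|$ and perform eight rounds, using independent sets $W_1,\dots,W_8$. By Markov's inequality, positive mass survives with probability $1-o(1)$. All surviving mass is on the empty set, because $|X|N^{-2}<1$. In that event $W_1\cup\dots\cup W_8$ contains a member of the original support. This union contains each element independently with probability at most $1/2$, so the lemma follows by monotonicity. ∎

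**Proposition 6.** Fix an integer $q\ge1$ and put $L=2q$. For every $t$-intersecting $\mathcal A\subseteq\Pi$ there is a possibly empty $t$-intersecting family $\mathcal J$ of partitions of rank at most $L$ such that all but at most $2N^{-q}E_0$ members of $\mathcal A$ contain a member of $\mathcal J$.

*Proof.* Put $s_0=\lfloor\log_2N/(32(L+1))\rfloor$ and $a=(L+1)s_0$. Discard the members with $s(P)>s_0$. By (2), there are at most $N^{-q}E_0$ of them.

While the remaining family $\mathcal F$ has more than $N^{-q}E_0$ members, choose an inclusion-maximal partition $R$ with
$$|\mathcal F[R]|\ge N^{-(\operatorname{rk}R)/2}|\mathcal F|.$$
One exists, since the partition into singletons qualifies. Put $R$ into $\mathcal J$, set $\mathcal F_R=\mathcal F[R]$, and remove $\mathcal F_R$ from $\mathcal F$.

By (1), $(\varepsilon\sqrt N)^{\operatorname{rk}R}<N^q$, so $\operatorname{rk}R\le L$. By maximality,
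$$|\mathcal F_R[R']|\le N^{-(\operatorname{rk}R'-\operatorname{rk}R)/2}|\mathcal F_R|\qquad\text{for all partitions }R'\supseteq R.\tag{3}$$
It remains to show that $\mathcal J$ is $t$-intersecting.

We claim that the law of $P\setminus R$, for uniform $P\in\mathcal F_R$, is diffuse on $X=\binom{[N]}2$. Given $F\subseteq X$, put
$$G=(P\setminus R)\cap F,\qquad d=\operatorname{rk}(R\vee G)-\operatorname{rk}R.$$
Inside each block of $R\vee G$, mark one block of $R$. The $d$ unmarked blocks contain at most $(L+1)d$ points, and every edge of $G$ has an end among these points. All degrees in $G$ are less than $s_0$, so $|G|\le ad$. Consequently, if $|G|>(j-1)a$ then $d\ge j$, and $P$ contains a $j$-set $I\subseteq F$ with $\operatorname{rk}(R\vee I)=\operatorname{rk}R+j$. A union bound over $I$, using (3), proves the claim.

Take $R_1,R_2\in\mathcal J$, possibly equal. For $i=1,2$, discard the mass of those $P\in\mathcal F_{R_i}$ that contain an edge of $R_{3-i}\setminus R_i$. By (3), this loses mass at most $\binom{L+1}2N^{-1/2}\le1/2$. Apply Lemma 5 to the first measure with a random subset of $X$, and to the second measure with its complement. We obtain undiscarded $P_i\in\mathcal F_{R_i}$ such that $P_1\setminus R_1$ and $P_2\setminus R_2$ are disjoint. Then $P_1\cap P_2=R_1\cap R_2$, so $\operatorname{rk}(R_1\cap R_2)\ge t$. ∎

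**Corollary 7.** Fix an integer $q\ge2t+3$. There is $C=C(t,q)$ such that every $t$-intersecting $\mathcal A\subseteq\Pi$ with $|\mathcal A|>CE_{t+1}$ satisfies
$$|\mathcal A\setminus\Pi[T]|\le2N^{-q}E_0$$
for some partition $T$ of rank $t$.

*Proof.* Take $\mathcal J$ from Proposition 6. We are done if some partition of rank $t$ is contained in all its members. Suppose not, and fix $R\in\mathcal J$. For each partition $T\subseteq R$ of rank $t$, choose $R_T\in\mathcal J$ not containing $T$.

Every $R'\in\mathcal J$ contains some such $T$. It also contains an edge of $R_T\setminus T$, because $\operatorname{rk}(R_T\cap T)<t\le\operatorname{rk}(R_T\cap R')$. So every member of $\mathcal J$ contains one of at most $\binom{L+1}2^{t+1}$ fixed partitions of rank $t+1$. By (1), $2N^{-q}E_0\le E_{t+1}$. Thus $|\mathcal A|\le CE_{t+1}$ with $C=\binom{L+1}2^{t+1}+1$, a contradiction. ∎

## 4. Expansion into a star

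By a *colouring* of a graph $G$ we mean a partition of its vertex set into exactly $b$ nonempty independent sets. Let $c(G)$ be the number of colourings.

**Lemma 8.** Order the $M$ vertices of $G$, and suppose that each vertex $v$ has $d_v<b$ earlier neighbours. Then
$$c(G)\ge S(M,b)\prod_v\left(1-\frac{d_v}b\right).$$

*Proof.* Start from the empty graph and add the edges in the order of their later endpoints. Let $G'$ be the current graph, and let the next edge $uv$ be the $i$th edge with later endpoint $v$. Then $v$ has degree $i-1$ in $G'$.

Take a colouring of $G'$ with $u$ and $v$ in the same class. At least $b-i$ other classes contain no neighbour of $v$. Moving $v$ into any of them gives a colouring of $G'+uv$. The result determines both the chosen class and the original colouring, which is recovered by moving $v$ to the class of $u$. Hence
$$c(G'+uv)\ge(b-i)\bigl(c(G')-c(G'+uv)\bigr),$$
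that is, $c(G'+uv)\ge\frac{b-i}{b-i+1}c(G')$. The product of these factors over $1\le i\le d_v$ is $1-d_v/b$. ∎

For partitions $P$ and $U$, let $P/U$ be the graph on the blocks of $U$ in which two distinct blocks are adjacent if some block of $P$ meets both. Regard each $Q\in\Pi[U]$ as a partition of the set of blocks of $U$. Then
$$Q\text{ is a colouring of }P/U\iff P\cap Q=P\cap U.\tag{4}$$

Fix a partition $T$ of rank $t$. For $P\in\Pi$ and $\mathcal B\subseteq\Pi$, put
$$\Gamma(P)=\{Q\in\Pi[T]:\operatorname{rk}(P\cap Q)<t\},\qquad\Gamma(\mathcal B)=\bigcup_{P\in\mathcal B}\Gamma(P).$$
If $\mathcal A$ is $t$-intersecting and $\mathcal B=\mathcal A\setminus\Pi[T]$, then $\mathcal A$ is disjoint from $\Gamma(\mathcal B)$. So
$$|\mathcal A|\le E_t-|\Gamma(\mathcal B)|+|\mathcal B|.\tag{5}$$

Suppose that $t=1$, that $T$ is the edge $xy$, that $xy\notin P$, and that $s(P)\le b$. Applying Lemma 8 to $P/T$, with the vertex $\{x,y\}$ first, gives
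$$|\Gamma(P)|\ge E_1\prod_{B}\ \prod_{i=0}^{|B|-1}\left(1-\frac ib\right)>0,\tag{6}$$
where $B$ runs over the blocks of $P$. For general $t$ we use the following bound.

**Lemma 9.** If $\Gamma(P)\ne\emptyset$, then $|\Gamma(P)|\ge N^{-4t}e^{-s(P)/\varepsilon}E_0$.

*Proof.* Choose $Q_0\in\Gamma(P)$ and put $U=T\vee(P\cap Q_0)$. Then $U\subseteq Q_0$, so $P\cap U=P\cap Q_0$. The rank $j$ of $U$ is at most $\min\{k,2t-1\}$. By (4), $|\Gamma(P)|\ge c(P/U)$.

For a block $B$ of $P$, let $m_B$ be the number of blocks of $U$ that meet $B$. Since $P\cap U=P\cap Q_0$, this is also the number of blocks of $Q_0$ that meet $B$. Thus $m_B\le b$.

Apply Lemma 8 to $P/U$, listing the nonsingleton blocks of $U$ first. There are fewer than $2t$ of them, so their factors have product at least $(1-2t/b)^{2t}\ge1/2$. A singleton block of $U$ inside $B$ is adjacent exactly to the other blocks of $U$ that meet $B$. Therefore the values $d_v$ of the singletons inside $B$ are distinct elements of $\{0,\dots,m_B-1\}$.

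For $m\le b$,
$$-\sum_{i=0}^{m-1}\ln\left(1-\frac ib\right)\le\sum_{r\ge1}\frac{m^{r+1}}{r(r+1)b^r}\le\frac{m^2}b.$$
Also $\sum_Bm_B^2\le s(P)N$. Hence $c(P/U)\ge\frac12e^{-s(P)/\varepsilon}E_j$. Finally, $E_j\ge N^{2-4t}E_0$ by (1). ∎

From now on let $q=4t+\lceil1/\varepsilon\rceil+4$, and let $C$ be the corresponding constant of Corollary 7.

**Lemma 10.** Suppose that $\mathcal B\subseteq\Pi$, that $|\mathcal B|\le2N^{-q}E_0$, and that $\Gamma(P)\ne\emptyset$ for all $P\in\mathcal B$. Then $|\mathcal B|\le N^{-3}|\Gamma(\mathcal B)|$.

*Proof.* Assume $\mathcal B\ne\emptyset$ and let $s=\min_{P\in\mathcal B}s(P)$. By Lemma 9, $|\Gamma(\mathcal B)|\ge N^{-4t}e^{-s/\varepsilon}E_0$. If $s\le\ln N$, then $|\mathcal B|/|\Gamma(\mathcal B)|\le2N^{-4}$. If $s>\ln N$, then (2) gives
$$\frac{|\mathcal B|}{|\Gamma(\mathcal B)|}\le N^{4t+1}\frac{(e^{1/\varepsilon}/\varepsilon)^s}{s!}\le N^{-3}$$
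for large $N$. ∎

**Proof of Theorem 4.** Let $\mathcal A$ have maximum size. Then $|\mathcal A|\ge E_t\ge bE_{t+1}>CE_{t+1}$. Take $T$ from Corollary 7, and put
$$\mathcal B=\{P\in\mathcal A:\Gamma(P)\ne\emptyset\}\subseteq\mathcal A\setminus\Pi[T].$$
The family $(\mathcal A\setminus\mathcal B)\cup\Pi[T]$ is $t$-intersecting and has at least $|\mathcal A|-|\mathcal B|+|\Gamma(\mathcal B)|$ members. Lemma 10 and the maximality of $|\mathcal A|$ force $\mathcal B=\emptyset$, and then $\Pi[T]\subseteq\mathcal A$. This proves (a).

Let $t=1$. Since $\mathcal B=\emptyset$, (6) shows that every member of $\mathcal A\setminus\Pi[T]$ has a block of size greater than $b$. Conversely, a partition with such a block intersects every member of $\Pi$, by the pigeonhole principle, and so belongs to $\mathcal A$. The families in (b) all have the same size by symmetry, so (b) follows. ∎

## 5. The sharp range

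In this section $N\ge2k-t+2$. Equivalently,
$$h:=k-t+2\le b.$$
For large $N$ we may take $\varepsilon=1/3$.

Fix $T$ of rank $t$. It has $M=N-t>b$ blocks. For a set $H$ of $h$ blocks of $T$, let $K_H$ be the graph on all blocks of $T$ whose edges are the pairs in $H$. Let $\Delta_H\subseteq\Pi[T]$ be its set of colourings. Put
$$\gamma=|\Delta_H|=S_h(M,b)>0,\qquad\gamma'=S_h(M-1,b).$$
Every colouring of $K_H$ puts some two vertices, not both in $H$, in the same class. Each such pair is together in exactly $\gamma'$ colourings. Hence $\gamma'\ge N^{-2}\gamma$.

**Lemma 11.**

(a) If a graph $G$ on the blocks of $T$ has rank at most $h-1$ and is not of the form $K_H$, then $c(G)\ge\gamma+\gamma'$.

(b) If $H\ne H'$, then $|\Delta_H\cup\Delta_{H'}|\ge\gamma+\gamma'$.

*Proof.* (a) The number $c(G)$ is the coefficient of $x(x-1)\cdots(x-b+1)$ when the chromatic polynomial of $G$ is expanded in falling factorials. If two components of $G$ have edges, glue them at one vertex and add an isolated vertex. This preserves the number of vertices, the rank and the chromatic polynomial.

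Repeating this, we reach a graph with at most one component that has edges, and hence a subgraph of some $K_H$. It is a proper subgraph, because gluing creates a cut vertex and $G$ itself is not of the form $K_H$. So, for some edge $f$ of $K_H$,
$$c(G)\ge c(K_H-f)=\gamma+S_{h-1}(M-1,b)\ge\gamma+\gamma'.$$

(b) Choose $u\in H\setminus H'$ and $v\in H\setminus\{u\}$. Exactly $\gamma'$ members of $\Delta_{H'}$ put $u$ and $v$ together, and none of these lies in $\Delta_H$. ∎

Let $P\in\Pi\setminus\Pi[T]$. Put $U=P\cap T$ and $j=\operatorname{rk}U\le t-1$. Starting from $P$, perform the following step $t-1-j$ times: choose a block of $U$ that is a proper subset of a current block, and split it off as a new block. This is always possible, since the current rank stays above $j$. If $P_0$ is any partition obtained in this way, call $P_0/T$ a *test graph* of $P$.

**Lemma 12.** Every test graph of $P$ has rank at most $h-1$, and all its colourings lie in $\Gamma(P)$. In particular, $|\Gamma(P)|\ge\gamma>0$ for every $P\in\Pi\setminus\Pi[T]$.

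*Proof.* We have $P_0\cap T=U$. Suppose the block $B$ of $P_0$ meets $m_B$ blocks of $T$. Then $P_0/T$ is a union of cliques of orders $m_B$, so its rank is at most
$$\sum_B(m_B-1)=\operatorname{rk}P_0-\operatorname{rk}U=k-(t-1-j)-j=h-1.$$

Let $Q$ be a colouring of $P_0/T$. By (4), $P_0\cap Q=U$. Each block of $U$ lies within one block of $Q$, so each splitting step lowers the rank of the intersection with $Q$ by at most one. Therefore $\operatorname{rk}(P\cap Q)\le j+(t-1-j)<t$. The last assertion follows from Lemma 11(a). ∎

**Proof of Theorem 1.** By Theorem 4(a), a family of maximum size contains a $t$-star. By Lemma 12, it contains nothing else. ∎

We turn to Theorem 3 and first check the construction, for $k\ge t+2$. Let $T$ have $D$ as its only nonsingleton block, and let $H=\{D\}\cup\{\{y\}:y\in Y\}$. Then
$$\mathcal H(D,Y)=(\Pi[T]\setminus\Delta_H)\cup\{P_I:\emptyset\ne I\subsetneq D\},$$
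which has $E_t-\gamma+2^{t+1}-2$ members.

We have $\operatorname{rk}(P_I\cap T)=t-1$ and $P_I/T=K_H$, so $\Gamma(P_I)=\Delta_H$ by (4). The intersection of two of the $P_I$ has at most four blocks on the $(k+2)$-set $D\cup Y$, so its rank is at least $k-2\ge t$. Thus $\mathcal H(D,Y)$ is $t$-intersecting.

An edge common to all the $P_I$ lies inside $Y$. For each $y\in Y$, the family contains the partition whose only nonsingleton block is $(D\cup Y)\setminus\{y\}$. So the family has no common edge, and is nontrivial.

**Lemma 13.** Let $k\ge2t$, let $T$ be any partition of rank $t$, and let $\emptyset\ne\mathcal B\subseteq\Pi\setminus\Pi[T]$. If $|\Gamma(\mathcal B)|<\gamma+\gamma'$, then $|\Gamma(\mathcal B)|=\gamma$ and $|\mathcal B|\le2^{t+1}-2$. If also $|\mathcal B|=2^{t+1}-2$, then $(\Pi[T]\setminus\Gamma(\mathcal B))\cup\mathcal B$ is of the form $\mathcal H(D,Y)$.

*Proof.* By Lemmas 11 and 12, all test graphs of all members of $\mathcal B$ equal one and the same $K_H$. Since $h>t$, the set $H$ contains a singleton block $\{v\}$ of $T$.

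Let $P\in\mathcal B$ and $U=P\cap T$. The point $v$ is not a singleton of $P$, because $\{v\}$ is not isolated in $K_H$. If $\operatorname{rk}U<t-1$, we could split off $\{v\}$ first and obtain a test graph in which it is isolated. Hence $\operatorname{rk}U=t-1$ and $P/T=K_H$. By (4), $\Gamma(P)=\Delta_H$. Thus $\Gamma(\mathcal B)=\Delta_H$.

The partition $U$ arises from $T$ by splitting one block $D$ into two parts $D_1,D_2$. For given $D$ there are $2^{|D|-1}-1$ such splits. Since $U\subseteq P$, the graph $P/U$ determines $P$ and has rank $h-1$. Identifying $D_1$ with $D_2$ turns this graph into $K_H$. So it has at least $\binom h2$ edges, and is therefore an $h$-clique together with isolated vertices.

If $D\notin H$, the vertex set of this clique is $H$. If $D\in H$, it is $H$ with $D$ replaced by one of $D_1,D_2$. Summing over the blocks $D$ of $T$, and using $\sum_D(|D|-1)=t$, we get
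$$|\mathcal B|\le\sum_D2\left(2^{|D|-1}-1\right)\le2(2^t-1).$$
The last inequality is strict unless $T$ has just one nonsingleton block $D$. Equality throughout also requires that $D\in H$ and that all the listed partitions occur. These are exactly the $P_I$, where $Y$ is the union of the other members of $H$. ∎

**Proof of Theorem 3.** Fix $m=m(t)$ with $\binom m2>C+1$. For large $k$ we have $h\ge m$. Apply Bonferroni's inequality to the pairs among $m$ of the blocks in a set $H$. Together with (1), it gives
$$E_t-\gamma\ge\binom m2E_{t+1}-m^4E_{t+2}>CE_{t+1}.$$

Let $\mathcal A$ be a largest nontrivial $t$-intersecting family. By the construction, $|\mathcal A|\ge E_t-\gamma+2^{t+1}-2>CE_{t+1}$. Take $T$ from Corollary 7 and put $\mathcal B=\mathcal A\setminus\Pi[T]$, which is nonempty. By Lemmas 12 and 10, $|\mathcal B|\le N^{-3}|\Gamma(\mathcal B)|$.

If $|\Gamma(\mathcal B)|\ge\gamma+\gamma'$, then (5) gives
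$$|\mathcal A|\le E_t-(1-N^{-3})(1+N^{-2})\gamma<E_t-\gamma,$$
a contradiction. So Lemma 13 applies. Together with (5), it gives the stated bound and shows that $\mathcal A=\mathcal H(D,Y)$ for some $D$ and $Y$. ∎

## 6. The range $N\ge4k$ for every $k$

In this section $t=1$, $k\ge2$ and $N\ge4k$, with no largeness assumption. As in [2], we treat partitions with few edges and with many edges separately. Since $b\ge3k$, (1) gives
$$\frac{3kE_{j+1}}{E_j}\le\frac{2(k-j)}{4k-j}\le\frac12e^{-3j/(4k)}\qquad(0\le j<k).\tag{7}$$
The first lemma is a branching argument in the style of Erdős and Lovász [3].

**Lemma 14.** Let $\mathcal F\subseteq\Pi$ be a nonempty intersecting family with no common edge. If $\omega(P)\le3k$ for all $P\in\mathcal F$, then $|\mathcal F|\le\frac34E_1$.

*Proof.* Extend $\mathcal F$ to a family $\mathcal M$ that is maximal among intersecting families of partitions, of any rank, with at most $3k$ edges. Since $\mathcal F$ has no common edge, all members of $\mathcal M$ have rank at least $2$.

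Let $\tau$ be the least integer such that $\mathcal M$ has members of rank at most $\tau$ and these members have at most one common edge. Then $2\le\tau\le k$. The members of rank less than $\tau$, if there are any, have two common edges. Let $\mathcal F'$ consist of the members of $\mathcal F$ that contain no member of $\mathcal M$ of rank less than $\tau$. Then $|\mathcal F\setminus\mathcal F'|\le E_2$, and $\mathcal F'=\mathcal F$ if $\tau=2$.

We claim that
$$|\mathcal F'[R]|\le(3k)^{\tau-j}E_\tau\qquad\text{whenever }1\le j=\operatorname{rk}R\le\tau.\tag{8}$$
This is clear for $j=\tau$. Suppose that $j<\tau$ and $\mathcal F'[R]\ne\emptyset$. Then $\omega(R)\le3k$ and $R\notin\mathcal M$. By maximality, some $Q\in\mathcal M$ shares no edge with $R$. Every member of $\mathcal F'[R]$ contains $R\vee\{f\}$ for one of the at most $3k$ edges $f$ of $Q$. So (8) follows by downward induction.

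Put $m=\binom{\tau+1}2$. Choose $Q\in\mathcal M$ of rank at most $\tau$. By the definition of $\tau$, there is an edge $f_0\in Q$ such that every other edge $f\in Q$ is missing from some $Q_f\in\mathcal M$ of rank at most $\tau$. Each member of $\mathcal F'$ contains either $f_0$, or an edge $f\in Q\setminus\{f_0\}$ together with an edge of $Q_f$. By (8),
$$|\mathcal F'|\le\left(1+\frac{m(m-1)}{3k}\right)(3k)^{\tau-1}E_\tau.$$

If $\tau=2$, then (7) gives
$$\frac{|\mathcal F|}{E_1}\le\frac{k+2}k\cdot\frac{2(k-1)}{4k-1}\le\frac34.$$
The last inequality is equivalent to $4k^2-11k+16\ge0$, which always holds.

If $\tau\ge3$, put $x=3\tau(\tau-1)/(8k)$. Then $m(m-1)/(3k)=\frac29(\tau+1)(\tau+2)x$. Using (7) and $xe^{-x}<3/8$, we get
$$\frac{|\mathcal F'|}{E_1}\le2^{1-\tau}e^{-x}\left(1+\frac29(\tau+1)(\tau+2)x\right)\le2^{1-\tau}\left(1+\frac{(\tau+1)(\tau+2)}{12}\right)\le\frac23.$$
Here $k\ge3$, so $E_2/E_1\le1/(6k)\le1/18$. Finally, $\frac23+\frac1{18}<\frac34$. ∎

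**Lemma 15.** For every integer $w>3k$,
$$|\{P\in\Pi:\omega(P)\ge w\}|\le\frac17\left(\frac23\right)^{w/k-3}E_1.$$

*Proof.* Put $z=w-k\ge2k+1$. Since $\omega(P)\le\binom{k+1}2$, we may assume that $z\le\binom k2$. Then $k\ge6$ and $z\ge13$. Let $j$ be the largest integer with $j(j-1)\le z$. Thus $j\ge4$ and $z<j(j+1)$.

Choose a map $\phi:[k]\to[b]$ with probability proportional to $\prod_i(1+y_i)^{-1}$, where $y_i=|\phi^{-1}(i)|$. The vector $(y_i)$ then has probability proportional to $\prod_i1/(1+y_i)!$. So $(1+y_i)$ is distributed as the vector of block sizes of a uniform $P\in\Pi$ with its blocks in random order. It follows that $\omega(P)-k$ has the same law as $\xi=\sum_i\binom{y_i}2$. This is the number of edges of the graph $G_\phi$ on $[k]$ that joins points with equal values of $\phi$.

Condition on all values of $\phi$ except $\phi(v)$, and let $y_i'$ count the other points mapped to $i$. The probability that $\phi(v)=i$ is proportional to $(1+y_i')/(2+y_i')\in[\frac12,1)$, so it is at most $2/b$. Removing leaves one at a time, we see that a given forest with $j$ edges lies in $G_\phi$ with probability at most $(2/b)^j$.

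The components of a forest with $i$ edges contain at most $\binom{i+1}2$ pairs. So if $\xi\ge z$, then $G_\phi$ contains at least $\prod_{i=0}^{j-1}\bigl(z-\binom{i+1}2\bigr)$ sequences of $j$ distinct edges that form a forest. Markov's inequality gives
$$\Pr(\xi\ge z)\le\prod_{i=0}^{j-1}\frac{k(k-1)/b}{z-\binom{i+1}2}.$$

Every member of $\Pi$ has at least $k$ edges, so $kE_0\le\binom N2E_1$. As $N\le4b/3$, this gives $E_0/E_1\le8b^2/(9k)$. The product of this bound and the previous one decreases with $b$, so we may substitute $b=3k$:
$$\frac{|\{P\in\Pi:\omega(P)\ge w\}|}{E_1}\le8k\prod_{i=0}^{j-1}\frac{(k-1)/3}{z-\binom{i+1}2}\le k\,3^{-j}.$$
In the last step, the first three factors are at most $1/6$ because $z-3\ge2(k-1)$. The other factors are at most $1/3$ because their denominators are at least $z/2>k$.

Put $u=z/k$. Then $2u^2\le z<j(j+1)$, so $2<u<j$. Also $k<j(j+1)/u$. The function $(3/2)^{u-2}/u$ is convex, so its maximum on $[2,j]$ is at an endpoint. Since $j\ge4$,
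$$k\,3^{-j}\left(\frac32\right)^{u-2}\le\max\left\{\frac{j(j+1)}{2\cdot3^j},\ \frac{4(j+1)}{9\cdot2^j}\right\}\le\max\left\{\frac{10}{81},\frac5{36}\right\}<\frac17.$$
As $u-2=w/k-3$, the lemma follows. ∎

**Proof of Theorem 2.** Let $\mathcal F=\{P\in\mathcal A:\omega(P)\le3k\}$. If $\mathcal F$ is empty or has no common edge, then Lemmas 14 and 15 give $|\mathcal A|\le(\frac34+\frac17)E_1<E_1$.

Otherwise let $T$ be a common edge of $\mathcal F$, and put $\mathcal B=\mathcal A\setminus\Pi[T]$. If $\mathcal B=\emptyset$, then $\mathcal A$ lies in a $1$-star and we are done. If not, choose $P\in\mathcal B$ minimizing $w=\omega(P)$. Then $w>3k$.

All blocks of $P$ have size at most $k+1\le b$. By convexity, $1-i/b\ge1-i/(3k)\ge(2/3)^{i/k}$ for $0\le i\le k$. So (6) and Lemma 15 give
$$|\Gamma(\mathcal B)|\ge\left(\frac23\right)^{w/k}E_1>\frac{27}{56}\left(\frac23\right)^{w/k}E_1\ge|\mathcal B|.$$
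By (5), $|\mathcal A|<E_1$. ∎
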